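\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{center}
{\Large\bf Partial Hyperbolicity of Compact Complex Manifolds,\\[0.5ex] One Sphere at a Time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} We give a short and direct proof of the theorem of Kasuya and Popovici stating that partial $p$-K\"ahler hyperbolicity implies strong partial $p$-hyperbolicity, which in turn implies partial $p$-hyperbolicity. For the second implication, the mean value theorem selects a radius and an elementary inequality is integrated over the one sphere of that radius. This removes the Gronwall-type integral inequality and the argument by contradiction from the earlier proof, and it produces the optimal constant. We then show that the Stokes estimate behind the first implication also yields, in a few lines each, the same authors' existence theorem for Ahlfors currents and their curvature criterion.}

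\vspace{2ex}

\section{Introduction}\label{section:Introduction}

In this paper, we revisit the relations among the three notions of partial hyperbolicity that Kasuya and Popovici introduced in [KP25] for possibly non-K\"ahler compact complex manifolds $X$. Each notion refers to a subbundle $E$ of $T^{1,\,0}X$ and to an integer $p$. The first asks for a Hermitian metric of a special kind, as in Gromov's theory [Gro91]. The other two forbid non-degenerate holomorphic maps $f:\C^p\longrightarrow X$ that are tangent to $E$ and grow slowly, in one of two senses. The definitions are recalled in $\S$\ref{section:notions}. Our aim is to simplify the proof of the following

\begin{The}[{[KP25, Theorem 1.1]}]\label{The:main} For every compact complex manifold $X$ of dimension $n\geq 2$, every $p\in\{1,\dots,n-1\}$ and every $C^\infty$ complex subbundle $E\subset T^{1,\,0}X$ of rank at least $p$, one has:
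$$\begin{array}{c}
X \mbox{ is {\bf partially $p$-K\"ahler hyperbolic} in the $E$-directions}\\
\Downarrow\\
X \mbox{ is {\bf strongly partially $p$-hyperbolic} in the $E$-directions}\\
\Downarrow\\
X \mbox{ is {\bf partially $p$-hyperbolic} in the $E$-directions.}
\end{array}$$
\end{The}

Let $V(r)$ and $A(r)$ be the volume of the ball and the area of the sphere of radius $r$ in $\C^p$, measured with a metric pulled back by $f$. The first implication is a lower bound on $A/V$ that comes from the Stokes theorem. The work lies in the second implication, for which one has to find large radii where $A/V$ is small, given that $f$ has subexponential growth. That hypothesis consists of two conditions, which we use one after the other:

\vspace{1ex}

$(1)$\, the condition on the {\bf balls} and the mean value theorem give a radius $r$ at which $V'(r)/V(r)$ is small;

\vspace{1ex}

$(2)$\, the condition on the {\bf spheres}, used at this radius only, shows that $A(r)/V(r)$ is small.

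\vspace{1ex}

The proof of Theorem \ref{The:main} occupies $\S$\ref{subsection:first} and $\S$\ref{subsection:second} and uses no result of [KP25]. The later sections are complements. In $\S$\ref{section:examples}, two examples show that our constants are optimal and that both growth conditions are needed. In $\S$\ref{section:Ahlfors} and $\S$\ref{section:curvature}, we deduce the other two theorems stated in the introduction of [KP25] from the same Stokes estimate.

\begin{The}[{[KP25, Theorem 1.2]}]\label{The:Ahlfors} If $X$ fails to be strongly partially $p$-hyperbolic in the $E$-directions, there is an {\bf Ahlfors current} of bidimension $(p,\,p)$ on $X$.
\end{The}

\begin{The}[{[KP25, Theorem 1.3]}]\label{The:curvature} Let $E$ have rank $n-1$. Suppose that, for some Hermitian metric $\omega$, the function $f_\omega$ is positive and the form $\star\rho_\omega$ is negative in the $E$-directions (see $\S$\ref{section:curvature}). Then $X$ is {\bf strongly partially $(n-1)$-hyperbolic} in these directions.
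\end{The}

\vspace{1ex}

{\bf Relation to earlier work.} We indicate what has been simplified and what has been borrowed.

\vspace{1ex}

$\bullet$\, The closest work is the proof of the second implication in [KP25, Theorem 2.7 and Proposition 4.8]. It adapts the proof by Marouani and Popovici [MP23] that balanced hyperbolicity implies divisorial hyperbolicity, and the recent account [MHJM26, $\S2.6$] follows the same scheme. One starts from a positive lower bound for $A/V$ at all large radii, applies H\"older's inequality on every sphere and integrates over the radii. The outcome is turned into a differential inequality for a truncated primitive of $V$, which is integrated in its turn to reach a contradiction. Choosing the radius first makes the auxiliary function, both radial integrations and the contradiction unnecessary.

\vspace{1ex}

$\bullet$\, The ingredients are classical, and our contribution is the shorter route through them. Step $(2)$ is a form of the length-area principle of Ahlfors [Ahl35], carried over to higher dimensions by de Th\'elin [dT10, Theorem 1]. The inequality between arithmetic and geometric means that we use there is the pointwise counterpart of the H\"older step of [KP25]. Selecting balls whose volume increases slowly, as in step $(1)$, is the idea behind Plante's treatment of leaves of non-exponential growth [Pla75]. The monotonicity of $V$ is used to pass from the primitive of $V$ to $V$ itself in [Khe26, Remark 2.2].

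\vspace{1ex}

$\bullet$\, That a bounded primitive yields a linear isoperimetric inequality goes back to Sullivan [Sul76] and Gromov (see [Gro91]). Our proof of the first implication is in substance that of [KP25, Theorem 4.6]. However, we state the estimate for an arbitrary form. It then replaces the computation with the Lefschetz isomorphism and difference quotients that proves [KP25, Theorem 4.1], and it removes currents from the proof of Theorem \ref{The:curvature}.

\section{Three notions of partial hyperbolicity}\label{section:notions}

In this section, we recall the definitions of [KP25] and prove Theorem \ref{The:main}. Throughout, $X$, $p$ and $E$ are as in that statement, $X$ is connected and $\pi:\widetilde{X}\longrightarrow X$ is its universal cover. For a $(1,\,1)$-form $\gamma$, we write $\gamma_k:=\gamma^k/k!$.

\subsection{The metric notion}\label{subsection:metric}

\begin{Def}\label{Def:Kaehler} The manifold $X$ is {\bf partially $p$-K\"ahler hyperbolic} in the $E$-directions if it has a Hermitian metric $\omega=\omega_E+\omega_{nE}$, with $C^\infty$ semi-positive $(1,\,1)$-forms as summands, such that:

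\vspace{1ex}

(a)\, the restriction of $\omega_E$ to $E$ is positive definite and that of $\omega_{nE}$ is zero;

\vspace{1ex}

(b)\, $\pi^\star(\omega_E)_p=d\Gamma$ for a $C^\infty$ form $\Gamma$ on $\widetilde{X}$ that is bounded with respect to $\pi^\star\omega$.
\end{Def}

The closedness of $(\omega_E)_p$, also required in [KP25], follows from (b).

\subsection{The notions based on entire maps}\label{subsection:maps}

Fix a Hermitian metric $\omega$ on $X$. We call a holomorphic map $f:\C^p\longrightarrow X$ {\bf $E$-horizontal} if $df$ takes its values in $E$, and {\bf non-degenerate} if $df$ has rank $p$ at some point. In the latter case, the rank drops only on a proper analytic subset $\Sigma$. Outside $\Sigma$, the form $f^\star\omega$ is a Hermitian metric. Its volume form $f^\star\omega_p$ is smooth on all of $\C^p$ and vanishes on $\Sigma$. Norms of forms and the Hodge operator $\star$ on $\C^p\setminus\Sigma$ refer to $f^\star\omega$.

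Let $R(z):=|z|$ be the Euclidean norm, let $\tau:=R^2$, and put $B_r:=\{R<r\}$ and $S_r:=\{R=r\}$. The area form induced by $f^\star\omega$ on $S_r\setminus\Sigma$ is the restriction of
$$d\sigma:=\star\frac{d\tau}{|d\tau|}=\star\frac{dR}{|dR|}.$$
Integrals against $d\sigma$ are always taken outside $\Sigma$. For $r,b>0$, set
$$V(r):=\int_{B_r}f^\star\omega_p, \hspace{5ex} A(r):=\int_{S_r}d\sigma, \hspace{5ex} F(b):=\int_0^bV(r)\,dr.$$
The function $V$ is positive and increasing.

\begin{Def}\label{Def:subexp} A non-degenerate map $f$ has {\bf subexponential growth} if:

\vspace{1ex}

(i)\, for some $C_1,r_0>0$ and all $r>r_0$, one has $\displaystyle\int_{S_r}|d\tau|\,d\sigma\leq C_1\,r\,V(r)$;

\vspace{1ex}

(ii)\, for each $C>0$, one has $\displaystyle\limsup_{b\to+\infty}\,\big(b/C-\log F(b)\big)=+\infty$.
\end{Def}

\begin{Def}\label{Def:hyperbolic} The manifold $X$ is {\bf partially $p$-hyperbolic} in the $E$-directions if no non-degenerate $E$-horizontal holomorphic map $f:\C^p\longrightarrow X$ has subexponential growth. It is {\bf strongly partially $p$-hyperbolic} in the $E$-directions if no non-degenerate $E$-horizontal holomorphic map $f:\C^p\longrightarrow X$ satisfies
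\begin{equation}\label{eqn:Ahlfors}\liminf_{r\to+\infty}\frac{A(r)}{V(r)}=0.\end{equation}
\end{Def}

As $X$ is compact, a change of $\omega$ multiplies $f^\star\omega_p$, $|d\tau|$ and the area forms of the spheres by factors lying between two positive constants. Thus, the conditions in Definitions \ref{Def:subexp} and \ref{Def:hyperbolic} can be tested with any metric.

\subsection{Partial $p$-K\"ahler hyperbolicity implies strong partial $p$-hyperbolicity}\label{subsection:first}

\begin{Lem}\label{Lem:Stokes} Let $\Omega$ be a $2p$-form on $X$ such that $\pi^\star\Omega=d\Gamma$, where $\Gamma$ is $C^\infty$ and $|\Gamma|_{\pi^\star\omega}\leq M$ on $\widetilde{X}$. Then every non-degenerate holomorphic map $f:\C^p\longrightarrow X$ satisfies
$$\bigg|\int_{B_r}f^\star\Omega\bigg|\leq M\,A(r), \hspace{5ex} r>0.$$
\end{Lem}

\noindent{\it Proof.} Lift $f$ to $\widetilde{f}:\C^p\longrightarrow\widetilde{X}$. By the Stokes theorem, the integral equals $\int_{S_r}\widetilde{f}^\star\Gamma$. On $\Sigma$, the real rank of $d\widetilde{f}$ is at most $2p-2$, so the $(2p-1)$-form $\widetilde{f}^\star\Gamma$ vanishes. Outside $\Sigma$, the map $d\widetilde{f}$ sends orthonormal frames of $S_r$ to orthonormal systems, so the modulus of the integrand is at most $M\,d\sigma$. \hfill$\Box$

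\vspace{2ex}

\noindent{\it Proof of the first implication of Theorem \ref{The:main}.} Take $\omega$ and $\Gamma$ from Definition \ref{Def:Kaehler}, with $|\Gamma|\leq M$. If $f$ is non-degenerate and $E$-horizontal, then $f^\star\omega_p=f^\star(\omega_E)_p$ by (a). Lemma \ref{Lem:Stokes} gives
\begin{equation}\label{eqn:lower}V(r)\leq M\,A(r), \hspace{5ex} r>0,\end{equation}
so $f$ does not satisfy (\ref{eqn:Ahlfors}). \hfill$\Box$

\subsection{Strong partial $p$-hyperbolicity implies partial $p$-hyperbolicity}\label{subsection:second}

Let $f$ be non-degenerate and put $v:=1/|dR|$. This is the speed, for the metric $f^\star\omega$, at which the spheres move outwards. By the definition of $d\sigma$, we have $f^\star\omega_p=dR\wedge v\,d\sigma$ outside $\Sigma\cup\{0\}$. Since $f^\star\omega_p$ is smooth and vanishes on $\Sigma$, polar coordinates show that $V$ is $C^1$ on $(0,\,+\infty)$ and give the first identity below. The second is just $d\tau=2R\,dR$.
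\begin{equation}\label{eqn:speed}\int_{S_r}v\,d\sigma=V'(r), \hspace{8ex} \int_{S_r}\frac{d\sigma}{v}=\frac{1}{2r}\int_{S_r}|d\tau|\,d\sigma.\end{equation}

\begin{Prop}\label{Prop:sphere} Let $K,\varepsilon>0$. Suppose that $f$ satisfies condition (i) of Definition \ref{Def:subexp} with $C_1=2K^2$, and condition (ii) for the single value $C=1/\varepsilon^2$. Then, for every $a>r_0$, there is a radius $r>a$ such that
\begin{equation}\label{eqn:upper}A(r)\leq\varepsilon K\,V(r).\end{equation}
\end{Prop}

\noindent{\it Proof.} $\bullet$ {\it The radius.} By (ii), there is $b>a+1$ with $\varepsilon^2b-\log F(b)\geq\varepsilon^2(a+1)-\log V(a)$. As $V$ is increasing, $V(b-1)\leq F(b)$. Hence
$$\log V(b-1)-\log V(a)\leq\varepsilon^2\,(b-1-a),$$
and the mean value theorem gives $r\in(a,\,b-1)$ with $V'(r)\leq\varepsilon^2\,V(r)$.

\vspace{1ex}

$\bullet$ {\it The sphere.} Integrate the inequality $2\varepsilon K\leq K^2v+\varepsilon^2/v$ over this $S_r$. By (\ref{eqn:speed}) and (i),
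$$2\varepsilon K\,A(r)\leq K^2\,V'(r)+\varepsilon^2K^2\,V(r)\leq 2\varepsilon^2K^2\,V(r),$$
which is (\ref{eqn:upper}). \hfill$\Box$

\vspace{2ex}

\noindent{\it Proof of the second implication of Theorem \ref{The:main}.} If $f$ has subexponential growth, Proposition \ref{Prop:sphere} applies with a fixed $K$ and every $\varepsilon>0$, so $f$ satisfies (\ref{eqn:Ahlfors}). Thus, every map forbidden by partial $p$-hyperbolicity is already forbidden by strong partial $p$-hyperbolicity. \hfill$\Box$

\section{Examples}\label{section:examples}

\subsection{Optimality of the constants on a Nakamura manifold}

Let $G$ be $\C^3$ with the group law
$$(\zeta_1,\,\zeta_2,\,\zeta_3)\cdot(z_1,\,z_2,\,z_3)=(\zeta_1+z_1,\,\zeta_2+e^{-\zeta_1}z_2,\,\zeta_3+e^{\zeta_1}z_3),$$
and let $X=\Lambda\backslash G$ for a co-compact lattice $\Lambda$ (see [Nak75]). The left-invariant forms $\alpha=dz_1$, $\beta=e^{z_1}dz_2$ and $\gamma=e^{-z_1}dz_3$ descend to $X$. Following [KP25, $\S3.3$], take
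$$E=\ker\gamma, \hspace{4ex} \omega_E=\frac{i}{2}\,(\alpha\wedge\bar\alpha+\beta\wedge\bar\beta), \hspace{4ex} \omega_{nE}=\frac{i}{2}\,\gamma\wedge\bar\gamma.$$
Write $z_1=x+iy$ and $z_2=s+it$. On $G$, we have $(\omega_E)_2=d\Gamma$ with $\Gamma=\frac12\,e^{2x}\,dy\wedge ds\wedge dt$, and $|\Gamma|=\frac12$. By (\ref{eqn:lower}), the $E$-horizontal immersion $f(z_1,\,z_2):=\Lambda\,(z_1,\,z_2,\,0)$ satisfies $A\geq 2V$.

Let $dS$ be the Euclidean area form of $S_r$. The volume density of $f^\star\omega$ is $e^{2x}$, and $|dR|^2\leq 1+e^{-2x}$. Polar coordinates and the divergence theorem give
$$V'(r)=\int_{S_r}e^{2x}\,dS, \hspace{4ex} 2V(r)=\int_{S_r}\frac{x}{r}\,e^{2x}\,dS, \hspace{4ex} \int_{S_r}\frac{d\sigma}{v}\leq V'(r)+2\pi^2r^3.$$
Fix $\theta\in(0,\,1)$. The region $\{x\leq\theta r\}$ contributes at most $2\pi^2r^3e^{2\theta r}$ to $V'(r)$, whereas the cap $\{2x\geq(1+\theta)r\}$ contributes at least $c_\theta\,r^3e^{(1+\theta)r}$, with $c_\theta>0$. As $\theta$ can be taken arbitrarily close to $1$, we get $2V/V'\to 1$ and $r^3/V'\to 0$ when $r\to+\infty$. Moreover, $\log F(b)\leq 2b+O(\log b)$.

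Proposition \ref{Prop:sphere} therefore applies with all $K>\sqrt2$ and $\varepsilon>\sqrt2$, so $\liminf A/V=2$. Thus, {\bf neither constant in (\ref{eqn:lower}) and (\ref{eqn:upper}) can be improved}. We also see that condition (i) alone does not imply (\ref{eqn:Ahlfors}).

\subsection{A polynomial map to a quotient of $SL_2(\C)$}

Let $X=\Lambda\backslash SL_2(\C)$, with $\Lambda$ a co-compact lattice. This threefold has a Hermitian metric $\omega$ such that $\omega^2$ is $d$-exact (see [MP23, Theorem 1.2], where these are called Yachou manifolds). By Lemma \ref{Lem:Stokes}, the non-degenerate map
$$f(z_1,\,z_2):=\Lambda\begin{pmatrix}1&z_1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\z_2&1\end{pmatrix}$$
does not satisfy (\ref{eqn:Ahlfors}). However, it pulls any left-invariant metric back to a form with polynomial coefficients, so $V$ grows polynomially. Thus, condition (ii) alone does not imply (\ref{eqn:Ahlfors}) either.

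\section{Ahlfors currents}\label{section:Ahlfors}

A non-degenerate holomorphic map $f:\C^p\longrightarrow X$ defines strongly positive currents $T_r$ of bidimension $(p,\,p)$ on $X$ by
$$\langle T_r,\,\Phi\rangle:=\frac{1}{V(r)}\int_{B_r}f^\star\Phi.$$
They have unit mass: $\langle T_r,\,\omega_p\rangle=1$. An {\bf Ahlfors current} is a $d$-closed weak limit of a sequence $T_{r_\nu}$ with $r_\nu\to+\infty$. The next statement contains Theorem \ref{The:Ahlfors}, as well as Theorems 4.1 and 4.2 of [KP25].

\begin{Prop}\label{Prop:Ahlfors} For every $C^\infty$ form $\psi$ of degree $2p-1$ on $X$ and every $r>0$,
\begin{equation}\label{eqn:boundary}|\langle T_r,\,d\psi\rangle|\leq\frac{A(r)}{V(r)}\,\max_X|\psi|_\omega.\end{equation}
If $\psi$ has bidegree $(p-1,\,p)$, the right-hand side can be divided by $\sqrt2$. If $f$ satisfies (\ref{eqn:Ahlfors}), it induces a strongly positive Ahlfors current of unit mass.
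\end{Prop}

\noindent{\it Proof.} Inequality (\ref{eqn:boundary}) is Lemma \ref{Lem:Stokes} for $\Omega=d\psi$ and $\Gamma=\pi^\star\psi$.

If $\psi$ has bidegree $(p-1,\,p)$, multiply it by a constant of modulus $1$ to make $\langle T_r,\,d\psi\rangle$ real. Then apply (\ref{eqn:boundary}) to $\mbox{Re}\,\psi$, whose norm is $|\psi|_\omega/\sqrt2$ because $\psi$ and $\overline\psi$ are orthogonal.

Finally, let $r_\nu\to+\infty$ be such that $A(r_\nu)/V(r_\nu)\to 0$. Being positive and of unit mass, the currents $T_{r_\nu}$ have a weakly convergent subsequence. The limit is strongly positive and of unit mass, and it is closed by (\ref{eqn:boundary}). \hfill$\Box$

\section{The curvature criterion}\label{section:curvature}

The objects that [Pop23] attaches to a Hermitian metric $\omega$ are given by the formulae
\begin{equation}\label{eqn:curvature}f_\omega=\frac{\omega\wedge i\partial\bar\partial\omega_{n-2}}{\omega_n}, \hspace{6ex} \star\rho_\omega=\frac{f_\omega}{n-1}\,\omega_{n-1}-i\partial\bar\partial\omega_{n-2},\end{equation}
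which we may take as their definitions. When $E$ has rank $n-1$, the form $\star\rho_\omega$ is {\bf negative in the $E$-directions} if its restriction to each fibre of $E$ is a negative multiple of the restriction of $\omega_{n-1}$.

\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:curvature}.} Put $c:=\min_Xf_\omega/(n-1)>0$ and $\psi:=i\bar\partial\omega_{n-2}$, so that $d\psi=i\partial\bar\partial\omega_{n-2}$. Let $f:\C^{n-1}\longrightarrow X$ be holomorphic, non-degenerate and $E$-horizontal. Then $f^\star(\star\rho_\omega)\leq 0$, so (\ref{eqn:curvature}) gives $c\,f^\star\omega_{n-1}\leq f^\star d\psi$. By Lemma \ref{Lem:Stokes},
$$c\,V(r)\leq\int_{B_r}f^\star d\psi\leq A(r)\,\max_X|\psi|_\omega, \hspace{5ex} r>0.$$
Hence $f$ does not satisfy (\ref{eqn:Ahlfors}). \hfill$\Box$

\vspace{3ex}

\noindent{\bf References.}

\vspace{1ex}

\noindent [Ahl35]\, L. Ahlfors --- {\it Zur Theorie der \"Uberlagerungsfl\"achen} --- Acta Math. {\bf 65} (1935), 157--194.

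\vspace{1ex}

\noindent [dT10]\, H. de Th\'elin --- {\it Ahlfors' Currents in Higher Dimension} --- Ann. Fac. Sci. Toulouse Math. (6) {\bf 19} (2010), no. 1, 121--133.

\vspace{1ex}

\noindent [Gro91]\, M. Gromov --- {\it K\"ahler Hyperbolicity and $L^2$ Hodge Theory} --- J. Diff. Geom. {\bf 33} (1991), 263--292.

\vspace{1ex}

\noindent [Khe26]\, A. Khelifati --- {\it Geometric Properties and Deformations of $p$-Cyclically Hyperbolic Compact Complex Manifolds} --- arXiv:2612.38870.

\vspace{1ex}

\noindent [KP25]\, H. Kasuya, D. Popovici --- {\it Partially Hyperbolic Compact Complex Manifolds} --- Rev. Mat. Iberoam. {\bf 41} (2025), no. 5, 1795--1832. Statement numbers refer to arXiv:2304.01697.

\vspace{1ex}

\noindent [MHJM26]\, S. Marouani, F. Haggui, A. Jalled, M. Mhamdi --- {\it Divisorial Hyperbolicity of Complements of Hyperplanes in General Position} --- arXiv:2612.05354.

\vspace{1ex}

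\noindent [MP23]\, S. Marouani, D. Popovici --- {\it Balanced Hyperbolic and Divisorially Hyperbolic Compact Complex Manifolds} --- Math. Res. Lett. {\bf 30} (2023); arXiv:2107.08972.

\vspace{1ex}

\noindent [Nak75]\, I. Nakamura --- {\it Complex Parallelisable Manifolds and Their Small Deformations} --- J. Diff. Geom. {\bf 10} (1975), 85--112.

\vspace{1ex}

\noindent [Pla75]\, J. F. Plante --- {\it Foliations with Measure Preserving Holonomy} --- Ann. of Math. (2) {\bf 102} (1975), 327--361.

\vspace{1ex}

\noindent [Pop23]\, D. Popovici --- {\it Pluriclosed Star Split Hermitian Metrics} --- Math. Z. {\bf 305} (2023), article 7.

\vspace{1ex}

\noindent [Sul76]\, D. Sullivan --- {\it Cycles for the Dynamical Study of Foliated Manifolds and Complex Manifolds} --- Invent. Math. {\bf 36} (1976), 225--255.

\end{document}
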